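\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tC}{\widetilde{\mathbf{C}}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hA}{\widehat{A}_{X,\infty}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BdR}{\mathbb{B}_{\mathrm{dR}}}
\newcommand{\NdR}{\mathbf{N}_{\mathrm{dR}}}
\newcommand{\Drig}{D^{\dagger}_{\mathrm{rig}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Loc}{Loc}
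\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mainrmk}[mainthm]{Remark}
\numberwithin{equation}{section}

\title[Relative $(\varphi,\Gamma)$-modules via an a priori estimate]{Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations\\ via an a priori estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an affinoid space with a toric chart over a $p$-adic field. Diao, Moon and Yao proved that $p$-adic local systems on $X$ are equivalent to \'etale $(\varphi,\Gamma)$-modules over the overconvergent rings of any decompleting datum. For strongly decompleting data, they also attached $p$-adic differential equations to de Rham local systems. We give short proofs of both theorems. Overconvergence is deduced from one quadratic inequality and the intermediate value theorem. The differential equation is obtained from a polynomial identity for the arithmetic derivation, which holds for every decompleting datum.
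\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a complete discretely valued field $K$ of characteristic $0$ whose residue field is perfect of characteristic $p$. Put $K_\infty=K(\mu_{p^\infty})$ and $\Gamma_K=\Gal(K_\infty/K)$. Two classical theorems bring $p$-adic analysis to bear on the $p$-adic Galois representations of $K$.
\begin{enumerate}
\item[(a)] These representations are classified by overconvergent \'etale $(\varphi,\Gamma_K)$-modules (Fontaine \cite{Fon}, Cherbonnier--Colmez \cite{CC}).
\item[(b)] The module of a de Rham representation becomes a $p$-adic differential equation after a modification along the zeros of the period $t$ (Berger \cite{Ber}).
\end{enumerate}
Diao, Moon and Yao extended both to the relative setting \cite[Theorems 1 and 2]{DMY}. The purpose of this article is to give simpler proofs of their two theorems in full generality.

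Let $X$ be a smooth affinoid space over $K$ with a \emph{toric chart}. This is a map to the closed unit polydisk with coordinates $T_1,\dots,T_d$ that is composed of rational localizations and finite \'etale maps, and under which the $T_i$ become units. Adjoining the $p$-power roots of unity and of the $T_i$ gives a tower $X_\infty\to X$ with group $\Gamma=\Z_p^d\rtimes\Gamma_K$. A \emph{decompleting datum} $\Lambda$ determines imperfect period rings $\bA^\dagger_\Lambda\subset\bB^\dagger_\Lambda\subset\bC^\dagger_\Lambda$ with actions of $\varphi$ and $\Gamma$; see \S\ref{ss:data}.

\begin{mainthm}\label{thm:1}
For every decompleting datum $\Lambda$, there are natural $\otimes$-equivalences
\begin{align*}
D^{\mathrm{int},\dagger}&\colon \Loc_{\Z_p}(X)\isom \Mod^{(\varphi,\Gamma)}_{/\bA^\dagger_\Lambda},\\
D^{\dagger}&\colon \Loc_{\Z_p}(X)_\Q\isom \Mod^{(\varphi,\Gamma),\et}_{/\bB^\dagger_\Lambda},\\
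\Drig&\colon \Loc_{\Z_p}(X)_\Q\isom \Mod^{(\varphi,\Gamma),\et}_{/\bC^\dagger_\Lambda}.
\end{align*}
Here all modules are finite projective, and the subscript $\Q$ denotes the isogeny category.
\end{mainthm}

The Lie algebra of $\Gamma$ acts on $\bC^\dagger_\Lambda$ and on $\Drig(\LL)$ through an arithmetic operator $\nabla_0$ and geometric operators $\nabla_1,\dots,\nabla_d$ (\S\ref{ss:lie}). The normalizing factors used in \cite[\S10.5]{DMY} are
\[
f_0=(1+\pi)\,\frac{d\pi_K}{d\pi},\qquad f_i=[T_i^\flat]\quad(1\le i\le d).
\]

\begin{mainthm}\label{thm:2}
For every decompleting datum $\Lambda$, there is a natural $\otimes$-functor
\[
\NdR\colon \Loc^{\mathrm{dR}}_{\Z_p}(X)_\Q\longrightarrow \Mod^{(\varphi,\Gamma)}_{/\bC^\dagger_\Lambda}
\]
on de Rham local systems with the following properties.
\begin{enumerate}
\item $\NdR(\LL)[1/t]=\Drig(\LL)[1/t]$.
\item The operators $t^{-1}\nabla_0,\dots,t^{-1}\nabla_d$ commute, and they preserve $\bC^\dagger_\Lambda$ and $\NdR(\LL)$. No other finite projective submodule of $\Drig(\LL)[1/t]$ satisfies \textup{(1)} and is stable under $t^{-1}\nabla_0$.
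\item If $\Lambda$ is strongly decompleting, then the $f_i$ are units of $\bC^\dagger_\Lambda$. Write $d_i$ and $D_i$ for the operator $(f_it)^{-1}\nabla_i$ on $\bC^\dagger_\Lambda$ and on $\NdR(\LL)$, respectively. Then $D_0,\dots,D_d$ commute, and each $(\NdR(\LL),D_i)$ is a differential module over $(\bC^\dagger_\Lambda,d_i)$.
\end{enumerate}
\end{mainthm}

\begin{mainrmk}
By the uniqueness in (2), our functor agrees with that of \cite{DMY} for strongly decompleting data. The strong hypothesis enters only to show that $[T_i^\flat]^{\pm1}\in\bC_\Lambda^\dagger$. The definition of a decompleting datum imposes cohomological conditions in degrees $0$ and $1$ on all finite \'etale covers of $X$. We use only the condition in degree $0$, and only on $X$.

No statement proved in \cite{DMY} is used below. The standard results that we quote are collected in \S\ref{ss:quoted}, and none of them concerns overconvergent imperfect rings. We neither need nor reprove the auxiliary decompletion theorem over $\BdR^+$ \cite[Theorem 4]{DMY}. For examples of decompleting data, see \cite[\S11]{DMY}.
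\end{mainrmk}

\subsection{Related works}

Relative overconvergence was proved for good reduction by Andreatta--Brinon \cite{AB}, using the Tate--Sen method (cf.\ \cite{BC}). Kedlaya \cite{Ked} and Kedlaya--Liu \cite{KL2} organize the problem as a descent from perfect period rings. The strictness axioms of \cite{DMY} originate in \cite{KL2}, and a related formalism appears in \cite[Appendix A]{DLLZ}. These methods construct the descent by successive approximation, solving an approximate coboundary equation for $\Gamma$ at each stage. In \cite[\S\S5--7]{DMY}, this requires lifting continuous cochains to characteristic $0$ with control of norms, proving strict exactness there in two degrees, and transporting the datum to a finite \'etale cover on which the module is free. Our proof has none of these steps.

We do borrow several devices. Splitting off the imperfect ring and bounding $\gamma-1$ from below on the complement goes back to \cite{Tate,CC,Ked}. The use of Frobenius to make a cocycle small, and the gain obtained by shrinking the radius, are taken from this literature; for the latter see \cite[Lemma 5.2.7]{KL2}. The $p$-adic descent is Fontaine's d\'evissage, and our truncated norms repackage the functions $w_k$ of \cite{Col}. Over a point, Gao \cite{Gao} also proves overconvergence by working modulo powers of $p$, but by means of Wach modules.

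The proof of Theorem~\ref{thm:2} in \cite{DMY} identifies the $t$-adic completions of the imperfect rings and develops Sen theory over $\BdR^+$. It then descends to a finite level of the tower, applies Beauville--Laszlo gluing, and proves finite generation on a quasi-Stein space. The closest work to ours is that of Du \cite[\S3]{Du}. On the unit torus over an unramified base, he removes the singularities of the Andreatta--Brinon module algebraically. He characterizes the result as the unique finite projective lattice stable under $t^{-1}\nabla_0$, as Berger did for a point, and derives its other structures from uniqueness. Our \S\ref{ss:lattice} is a variant of that formalism. What is new here is Proposition~\ref{prop:dR}, which supplies the necessary input for an arbitrary datum without any description of its rings.

\subsection{Overconvergence from an a priori estimate}

Consider a free $(\varphi,\Gamma)$-module over the perfect overconvergent ring. Frobenius alone provides a change of basis $1+Y$, with $Y\equiv0\pmod p$, that descends it to the $p$-adically complete imperfect ring. So the descent already exists, and the only question is whether $Y$ is overconvergent.

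The norm $w$ of $Y$ modulo $p^{n+1}$ at radius $r$ is always finite. For a suitably normalized $Y$, the action of $\Gamma$ gives
\[
w\le c\max\{p^{-1/r},w^2\}\qquad\text{whenever } w\le1,
\]
with $c$ independent of $n$ and $r$. For small $r$, this excludes the value $w=1/(2c)$. But $w$ is continuous in $r$ and tends to $0$ with $r$. Hence $w<1/(2c)$ for every $n$, and $Y$ is overconvergent. This is the continuity method familiar from differential equations.

\subsection{Outline of contents}

Section~\ref{sec:rings} records the definitions and the quoted results. Section~\ref{sec:charp} proves the basic estimate in characteristic $p$, and Section~\ref{sec:lift} lifts such estimates to Witt vectors. Theorem~\ref{thm:1} is proved in Section~\ref{sec:descent}, and Theorem~\ref{thm:2} in Section~\ref{sec:pde}.

\subsection{Notation and convention}

\begin{itemize}
\item We write $\chi$ for the cyclotomic character, and put $\varepsilon=(1,\zeta_p,\dots)$, $\ol\pi=\varepsilon-1$, $\pi=[\varepsilon]-1$ and $t=\log(1+\pi)$.
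\item $K_0'$ is the maximal absolutely unramified subfield of $K_\infty$. The classical period rings are $\bA_K$ and $\bB_K^\dagger$, with variable $\pi_K$. The factor $f_0$ is a nonzero element of the field $\bB^\dagger_K$.
\item A bar denotes reduction modulo $p$. Vectors and matrices carry the maximum norm. Superscripts of imperfect period rings are rational, but norms are also used at real radii.
\end{itemize}

\section{Period rings and decompleting data}\label{sec:rings}

In this section we fix the setting and list everything that the proofs take for granted.

\subsection{Perfect period rings}

Let $A_{X,n}$ be the ring of functions on the $n$-th layer of the tower, so that $A_X=A_{X,0}$. The completed union is the perfectoid algebra
\begin{equation}\label{eq:tower}
\hA=\bigl(A_X\widehat\otimes_{K\langle T_1,\dots,T_d\rangle}K\langle T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}\rangle\bigr)\widehat\otimes_K\widehat K_\infty .
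\end{equation}
The subgroup $\Gamma_K\subset\Gamma$ acts through the last factor. The standard generators $\tau_1,\dots,\tau_d$ of $\Z_p^d$ satisfy $\tau_i(T_j^\flat)=\varepsilon^{\delta_{ij}}T_j^\flat$, and $\sigma\tau_i\sigma^{-1}=\tau_i^{\chi(\sigma)}$ for $\sigma\in\Gamma_K$.

Let $\tR$ be the tilt of $\hA$ with its spectral norm, and put $\tA=W(\tR)$. For $x=\sum_kp^k[x_k]\in\tA$, a real number $r>0$ and an integer $n\ge0$, set
\[
\|x\|_{r,n}=\max_{k\le n}p^{-k/r}|x_k|,\qquad \|x\|_r=\sup_n\|x\|_{r,n}\in[0,\infty].
\]
The ring $\tA^r$ consists of those $x$ for which $p^{-k/r}|x_k|\to0$. It is complete for the submultiplicative non-archimedean norm $\|\cdot\|_r$ \cite[\S5.1]{KL1}, and $\Gamma$ acts on it continuously by isometries. The function $\|\cdot\|_{r,n}$ is the quotient norm on $\tA^r/p^{n+1}=\tA/p^{n+1}$, so it is a submultiplicative seminorm on all of $\tA$. For $r\le r'$, the definition gives $\|x\|_r\le\|x\|_{r'}$, and
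\begin{equation}\label{eq:gain}
\|x\|_r\le p^{1/r'-1/r}\|x\|_{r'}\qquad\text{if }x\in p\tA .
\end{equation}
If $\|x\|_{r'}<\infty$, then $x\in\tA^r$ for all $r<r'$.

For $I=[s,r]$, let $\tC^I$ be the completion of $\tA^r[1/p]$ for the $\Q_p$-algebra norm $\max\{\|\cdot\|_s^s,\|\cdot\|_r^r\}$. Put $\tC^r=\varprojlim_s\tC^{[s,r]}$. A dagger denotes the union over $r>0$.

\subsection{Decompleting data}\label{ss:data}

A decompleting datum is a pair $\Lambda=(R,\bA)$ of subrings $R\subset\tR$ and $\bA\subset\tA$; we now drop the subscript $\Lambda$. Put $\bA^r=\bA\cap\tA^r$ and $\bB^r=\bA^r[1/p]$. Let $\bC^I$ be the closure of $\bB^r$ in $\tC^I$, and put $\bC^r=\varprojlim_s\bC^{[s,r]}$. In particular, $\bA^\dagger=\bA\cap\tA^\dagger$ and $\bC^\dagger\subset\tC^\dagger$.

The following conditions are part of the definition in \cite[\S5.1, \S6.1]{DMY}, and they are the only ones we use.
\begin{enumerate}
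\item[(D1)] $R$ is a closed $\F_p(\!(\ol\pi)\!)$-subalgebra of $\tR$, and $\bigcup_k\varphi^{-k}(R)$ is dense in $\tR$.
\item[(D2)] $\bA$ is a $p$-adically complete $\bA_K$-algebra, stable under $\varphi$ and $\Gamma$. For each small $r$, the ring $\bA^r$ is closed in $\tA^r$, and reduction induces isomorphisms $\bA^r/p\cong\bA/p\cong R$. Moreover, there is a constant $c_r$ such that every $y\in R$ has a lift $x\in\bA^r$ with $\|x\|_r\le c_r|y|$.
\item[(D3)] For each open subgroup $\Gamma_0\subset\Gamma$, there is a constant $C\ge1$ such that
\[
\dist(y,R)\le C\sup_{\gamma\in\Gamma_0}\dist(\gamma y-y,R)\qquad\text{for all }y\in\varphi^{-1}(R).
\]
\item[(D4)] For small $r$ and $0<s\le r$, the Banach algebra $\bC^{[s,r]}$ is affinoid over $K_0'$.
\end{enumerate}
Condition (D3) is the strict exactness in degree $0$ of the cochain complex of $\varphi^{-1}(R)/R$. Condition (D4) is needed only in \S\ref{sec:pde}. A \emph{strongly} decompleting datum satisfies, among other things, the following \cite[\S8.1]{DMY}.
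\begin{enumerate}
\item[(D5)] For small $r$ and all $n$ with $p^{-n}\le r$, we have $\theta\varphi^{-n}(\bA^r)=A_{X,n}$, where $\theta$ is Fontaine's map.
\end{enumerate}

Let $S$ be one of $R$, $\tR$ or the dagger rings. A \emph{$\varphi$-module} over $S$ is a finite projective module $M$ with an isomorphism $\varphi^*M\cong M$. A \emph{$(\varphi,\Gamma)$-module} has in addition a commuting continuous semilinear action of $\Gamma$. Over $\bB^\dagger$ or $\bC^\dagger$, it is \emph{\'etale} if it is the base change of a $(\varphi,\Gamma)$-module over $\bA^\dagger$.

If $M=eS^m$ for an idempotent matrix $e$, then each $g\in\{\varphi\}\cup\Gamma$ acts by
\[
g\cdot v=G_g\,g(v),\qquad G_g\in e\Mat_m(S)g(e),
\]
where $g(v)$ denotes the entrywise action. We write $G_g^{-1}$ for the matrix in $g(e)\Mat_m(S)e$ with $G_gG_g^{-1}=e$ and $G_g^{-1}G_g=g(e)$. Continuity means that $\gamma\mapsto G_\gamma$ is continuous. Over a dagger ring this is understood, as usual, to hold at some radius $r$.

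\subsection{Standard results}\label{ss:quoted}

Write $\BdR^+=\mathbb B^+_{\mathrm{dR},X}(X_\infty)$ and $\BdR=\BdR^+[1/t]$, so that $\theta$ identifies $\BdR^+/t$ with $\hA$.
\begin{enumerate}
\item[(S1)] \emph{Descent modulo $p$.} Over any $\F_p$-algebra, $\varphi$-modules are equivalent to \'etale $\F_p$-local systems, compatibly with base change (\cite[Proposition 4.1.1]{Katz}, \cite[Proposition 3.4]{BS}). A uniform Banach $\F_p$-algebra and its completed perfection have the same finite \'etale algebras \cite[Theorem 3.1.15]{KL1}. Hence base change along $R\to\tR$ is an equivalence on $\varphi$-modules.

\item[(S2)] \emph{The perfect theory} \cite[Theorems 8.5.3, 8.5.5, 8.5.6 and \S9.3]{KL1}. Let $\widetilde{\mathbb A}^r$ and $\widetilde{\mathbb A}^\dagger$ be the pro-\'etale sheaf versions of $\tA^r$ and $\tA^\dagger$. The functor $\LL\mapsto\tM=(\LL\otimes\widetilde{\mathbb A}^\dagger)(X_\infty)$ is a $\otimes$-equivalence from $\Loc_{\Z_p}(X)$ to $(\varphi,\Gamma)$-modules over $\tA^\dagger$. For small $r$, it comes with an equivariant isomorphism $\tM^r\otimes\widetilde{\mathbb A}^r\cong\LL\otimes\widetilde{\mathbb A}^r$ over $X_\infty$, where $\tM^r$ is a model of $\tM$ over $\tA^r$. Moreover, $(\tM\otimes\tC^\dagger)^{\varphi=1}=\tM^{\varphi=1}[1/p]$.

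\item[(S3)] \emph{The divisor of $t$} (\cite[\S5.5]{KL1}, \cite[Proposition 11.3.1]{SW}). For a closed interval $I\subset(0,1)$, the element $t$ is a non-zero-divisor in $\tC^I$. It is a unit times $\prod_{p^{-n}\in I}\varphi^n(\xi)$, where $\xi=\pi/\varphi^{-1}(\pi)$ generates $\ker\theta$. For $p^{-n}\in I$, the map $\varphi^{-n}$ induces a $\Gamma$-equivariant homomorphism $\iota_n\colon\tC^I\to\BdR^+$, and $\theta\iota_n$ is continuous. These maps give isomorphisms $\tC^I/t^k\cong\prod_{p^{-n}\in I}\BdR^+/t^k$.

\item[(S4)] \emph{De Rham local systems} (\cite[Proposition 6.10, Definition 8.3]{Sch}; see also \cite[\S2.3]{DLLZ}). Put $\cW=(\LL\otimes\mathbb B^+_{\mathrm{dR},X})(X_\infty)$. If $\LL$ is de Rham, there are a finite projective $A_X$-module $D_{\mathrm{dR}}$ with trivial $\Gamma$-action and a $\Gamma$-equivariant isomorphism
\[
\cW\otimes_{\BdR^+}\mathcal O\BdR\cong D_{\mathrm{dR}}\otimes_{A_X}\mathcal O\BdR .
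\]
Here $\mathcal O\BdR=\BdR^+[\![u_1,\dots,u_d]\!][1/t]$ and $u_i=T_i-[T_i^\flat]$.

\item[(S5)] \emph{Tate's traces} (\cite[\S3.1]{Tate}, \cite[\S4.1]{BC}). The normalized traces extend to uniformly bounded, $K$-linear, $\Gamma_K$-equivariant projections $\widehat K_\infty\to K(\mu_{p^n})$.
\end{enumerate}

\section{Estimates in characteristic $p$}\label{sec:charp}

In this section we study the actions of $\varphi$ and $\Gamma$ on
\[
\cV(E)=E\otimes_R(\tR/R),
\]
where $E$ is a $\varphi$-module over $R$. A presentation $E=eR^m$ identifies $\cV(E)$ with the closed subspace $e(\tR/R)^m$ of the Banach space $(\tR/R)^m$. Different presentations give equivalent norms.

\begin{lemma}\label{lem:phi}
The operator $\varphi-1$ is bijective on $\cV(E)$.
\end{lemma}

\begin{proof}
On $E\otimes\tR$ we have $|\varphi\cdot v|\le |G_\varphi|\,|v|^p$, so $\varphi^k\cdot v\to0$ for small $v$. By (D1), any element of $E\otimes\tR$ is the sum of a small one and an element of some $E\otimes\varphi^{-k}(R)$. The latter is sent into $E$ by $\varphi^k$. Thus $\varphi^k\to0$ pointwise on $\cV(E)$, and $\sum_{k\ge0}\varphi^k$ is inverse to $1-\varphi$.
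\end{proof}

\begin{proposition}\label{prop:charp}
Let $E$ be a $(\varphi,\Gamma)$-module over $R$. There is a constant $C_E$ such that
\[
|v|\le C_E\sup_{\gamma\in\Gamma}|\gamma\cdot v-v|\qquad\text{for all }v\in\cV(E).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that the inequality (D3) holds for every $x\in\tR$, with $C^2$ in place of $C$.

Let $\rho_k$ denote the distance to $\varphi^{-k}(R)$, and put $\delta=\sup_{\gamma\in\Gamma_0}\rho_0(\gamma x-x)$. For $y\in\varphi^{-k-1}(R)$, apply (D3) to $\varphi^k(y)$ and take $p^k$-th roots. This gives
\[
\rho_k(y)\le C^{1/p^k}\sup_{\gamma\in\Gamma_0}\rho_k(\gamma y-y)\le C^{1/p^k}\max\{\delta,|x-y|\}.
\]
Since $\rho_k(x)\le\max\{|x-y|,\rho_k(y)\}$, taking the infimum over $y$ yields
\[
\rho_k(x)\le C^{1/p^k}\max\{\delta,\rho_{k+1}(x)\}.
\]
Now $\sum_k p^{-k}\le2$, and $\rho_k(x)\to0$ by (D1). Hence $\rho_0(x)\le C^2\delta$.

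\smallskip\noindent\textbf{Step 2.} Choose a presentation $E=eR^m$. By continuity, $|G_\gamma-\gamma(e)|\le1/2$ on an open subgroup $\Gamma_0$. Let $C$ be the constant of (D3) for $\Gamma_0$.

The $\Gamma$-equivariant isomorphism $(\varphi^k)^*E\cong E$ gives another presentation, in which $e$ and $G_\gamma$ are replaced by $\varphi^k(e)$ and $\varphi^k(G_\gamma)$. This raises $|G_\gamma-\gamma(e)|$ to the power $p^k$. We may therefore assume that $|G_\gamma-\gamma(e)|\le1/(2C^2)$ on the same group $\Gamma_0$.

For $v\in\cV(E)$ we have $\gamma\cdot v-\gamma(v)=(G_\gamma-\gamma(e))\gamma(v)$. Applying Step 1 to the coordinates of $v$, we obtain
\[
|v|\le C^2\sup_{\gamma\in\Gamma_0}|\gamma(v)-v|\le\max\Bigl\{C^2\sup_{\gamma\in\Gamma_0}|\gamma\cdot v-v|,\ \tfrac12|v|\Bigr\}.
\]
The proposition follows.
\end{proof}

\section{Lifting estimates to Witt vectors}\label{sec:lift}

This section has two goals.
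\begin{itemize}
\item Show that bounds for additive operators pass from $\tR$ to $\tA/p^{n+1}$, uniformly in $n$.
\item Construct a bounded projection from the perfect period rings onto the imperfect ones.
\end{itemize}

\subsection{Additive operators}

Since $\tA^{r_0}/p^n=\tA/p^n$, an additive endomorphism $L$ of $(\tA^{r_0})^m$ extends uniquely to an additive endomorphism of $\tA^m$. It induces an endomorphism $\ol L$ of $\tR^m$.

\begin{lemma}\label{lem:lift}
Let $(L_\alpha)$ be a family of additive endomorphisms of $(\tA^{r_0})^m$ with $\|L_\alpha x\|_{r_0}\le c\|x\|_{r_0}$ for all $\alpha$ and $x$.
\begin{enumerate}
\item We have $\|L_\alpha x\|_{r,n}\le c\|x\|_{r,n}$ for all $x\in\tA^m$, $r\le r_0$ and $n\ge0$.
\item Suppose that $|y|\le C\sup_\alpha|\ol L_\alpha y|$ for all $y\in\tR^m$. Then there is an $r_1>0$ such that
\[
\|x\|_{r,n}\le C\sup_\alpha\|L_\alpha x\|_{r,n}\qquad\text{for all }x\in\tA^m,\ r\le r_1,\ n\ge0 .
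\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=p^{1/r_0-1/r}$. For $y\in\tR^m$ we have $|\ol L_\alpha y|\le\|L_\alpha[y]\|_{r_0}\le c|y|$. The difference $L_\alpha[y]-[\ol L_\alpha y]$ is divisible by $p$, so its $r$-norm is at most $c\eta|y|$ by \eqref{eq:gain}. For $x=\sum p^k[x_k]$, additivity then gives
\[
\Bigl\|L_\alpha x-\sum_kp^k[\ol L_\alpha x_k]\Bigr\|_{r,n}\le c\eta\|x\|_{r,n}.
\]
The sum on the left has seminorm exactly $\max_{k\le n}p^{-k/r}|\ol L_\alpha x_k|$. This proves (1). Under the hypothesis of (2), it also gives
\[
\|x\|_{r,n}\le C\max\Bigl\{\sup_\alpha\|L_\alpha x\|_{r,n},\ c\eta\|x\|_{r,n}\Bigr\}.
\]
It remains to choose $r_1\le r_0$ so that $Cc\eta<1$ for $r\le r_1$.
\end{proof}

\subsection{A projection onto the imperfect period rings}

\begin{proposition}\label{prop:P}
There are constants $r_0,c>0$ and a $\Z_p[\pi]$-linear projection $P$ of $\tA$ onto $\bA$ such that
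\[
P(\tA^r)=\bA^r\quad\text{and}\quad\|Px\|_{r,n}\le c\|x\|_{r,n}\qquad(x\in\tA,\ r\le r_0,\ n\ge0).
\]
For $I\subset(0,r_0]$, it induces a continuous projection of $\tC^I$ onto $\bC^I$ that commutes with multiplication by $t$.
\end{proposition}

\begin{proof}
Over a discretely valued field, every Banach space is isomorphic to a space $c_0(J)$ of null families, and every closed subspace has a closed complement \cite[\S1]{Ser}. So there is an isomorphism of $\F_p(\!(\ol\pi)\!)$-Banach spaces $c_0(J)\cong\tR$ that carries $c_0(J_0)$ onto $R$, for some $J_0\subset J$. Let $(b_i)_{i\in J}$ be the corresponding basis.

Fix a small $r_*<(p-1)/p$. By (D2), the $b_i$ have lifts $\tilde b_i$ that are bounded in $\tA^{r_*}$ and lie in $\bA^{r_*}$ for $i\in J_0$. For $r\le r_*$ we have $\|\pi-[\ol\pi]\|_r\le p^{-1/r}<|\ol\pi|$, and hence $\|\pi^j\|_r=|\ol\pi|^j$ for all $j\in\Z$. Let $\Sigma^r$ be the group of families $a=(a_{ij})\in\Z_p^{J\times\Z}$ with $|a_{ij}|^{1/r}|\ol\pi|^j\to0$. It is complete for the maximum of these numbers, and we have a bounded map
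\[
\Psi\colon\Sigma^r\to\tA^r,\qquad a\mapsto\sum_{i,j}a_{ij}\pi^j\tilde b_i .
\]
This map is injective: a nonzero relation, divided by a power of $p$, would reduce to a nonzero relation among the $b_i$.

Expand $y\in\tR$ as $\sum y_{ij}\ol\pi^jb_i$ with $y_{ij}\in\F_p$, and put $\beta(y)=([y_{ij}])$. In every $\Sigma^r$ we have $\|\beta(y)\|\le c'|y|$, for a fixed constant $c'$. The element $\Psi\beta(y)-[y]$ is divisible by $p$, and its $r_*$-norm is at most a constant times $|y|$. By \eqref{eq:gain}, there is an $r_0\le r_*$ such that its $r_0$-norm is at most $|y|/2$ for all $y$. Thus, for $x=\sum p^k[x_k]\in\tA^{r_0}$, the element $a=\sum p^k\beta(x_k)$ of $\Sigma^{r_0}$ satisfies
\[
\|a\|\le c'\|x\|_{r_0},\qquad \|x-\Psi a\|_{r_0}\le\tfrac12\|x\|_{r_0}.
\]
Iterating, we see that $\Psi\colon\Sigma^{r_0}\to\tA^{r_0}$ is bijective with bounded inverse.

Define $P$ on $\tA^{r_0}$ by deleting the coordinates with $i\notin J_0$. It is a bounded $\Z_p[\pi]$-linear idempotent, and its image lies in the closed subring $\bA^{r_0}$. An element of $\bA^{r_0}\cap\ker P$ reduces to zero modulo $p$, so by (D2) it is $p$ times another such element. Hence this intersection is zero, and $P$ is the identity on $\bA^{r_0}$.

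By (D2), the $p$-adic extension of $P$ projects $\tA$ onto $\bA$. Lemma~\ref{lem:lift}(1) gives the stated bound. Since $\tA^{r_0}$ is dense in $\tA^r$, it follows that $P$ preserves $\tA^r$ and extends to $\tC^I$ as claimed. Finally, $t$ is a limit in $\bC^I$ of elements of $\Q_p[\pi]$.
\end{proof}

From now on we fix $P$ and put $Q=1-P$. Both act entrywise on vectors and matrices.

\section{Decompletion of relative \'etale $(\varphi,\Gamma)$-modules}\label{sec:descent}

In this section we descend $(\varphi,\Gamma)$-modules along $\bA^\dagger\to\tA^\dagger$ and deduce Theorem~\ref{thm:1}.

\subsection{Full faithfulness}

\begin{lemma}\label{lem:ff}
For every $\varphi$-module $M$ over $\bA^\dagger$, we have $(M\otimes\tA^\dagger)^{\varphi=1}=M^{\varphi=1}$.
\end{lemma}

\begin{proof}
The group $\tA/\bA\cong\ker P$ is $p$-torsion free and $p$-adically separated. So is $M\otimes(\tA/\bA)$, whose reduction modulo $p$ is $\cV(M/p)$. By Lemma~\ref{lem:phi}, it has no nonzero $\varphi$-invariant element. The same holds for its submodule $M\otimes(\tA^\dagger/\bA^\dagger)$.
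\end{proof}

\subsection{Descending relative $(\varphi,\Gamma)$-modules}

\begin{theorem}\label{thm:descent}
Base change along $\bA^\dagger\to\tA^\dagger$ is an equivalence on $(\varphi,\Gamma)$-modules.
\end{theorem}

\begin{proof}
Full faithfulness follows from Lemma~\ref{lem:ff}, applied to $M_1^\vee\otimes M_2$. Let $\tM$ be a $(\varphi,\Gamma)$-module over $\tA^\dagger$.

\smallskip\noindent\textbf{Step 1.} (Choice of a presentation.)
By (S1), we have $\tM/p=E\otimes\tR$ for a $\varphi$-module $E$ over $R$. The full faithfulness in (S1) shows that $E$ is stable under $\Gamma$.

Write $E=\ol eR^m$, and lift $\ol e$ to a matrix $e_0$ over $\bA^\dagger$. By \eqref{eq:gain}, we have $\|e_0^2-e_0\|_r<1$ for small $r$. The iteration $x\mapsto3x^2-2x^3$ replaces $z=x^2-x$ by $z^2(4z-3)$. Starting from $e_0$, it therefore converges to an idempotent $e\in\Mat_m(\bA^r)$ lifting $\ol e$.

By \eqref{eq:gain} again, $p$ lies in the Jacobson radical of $\tA^\dagger$. So the identification $\tM/p=\ol e\tR^m$ lifts to an isomorphism $\tM\cong e(\tA^\dagger)^m$. In this presentation, $\ol G_g$ and $\ol G_g^{-1}$ have entries in $R$ for all $g\in\{\varphi\}\cup\Gamma$.

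Let $\mathcal E=e\Mat_m(\tA)e$, a ring with unit $e$. Put $\cV=\cV(\End E)=\ol e\Mat_m(\tR/R)\ol e$. The action of $g$ on $\cV$ satisfies
\begin{equation}\label{eq:ad}
g\cdot y-y=\bigl(\ol G_g\,g(y)-y\ol G_g\bigr)\ol G_g^{-1}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} (Descent over $\bA$.)
We construct $Y\in p\mathcal E$ such that, with $U=e+Y$,
\begin{equation}\label{eq:formal}
eP(Y)e=0\qquad\text{and}\qquad H_g:=U^{-1}G_g\,g(U)\in\Mat_m(\bA)\quad\text{for all }g\in\{\varphi\}\cup\Gamma.
\end{equation}
Suppose that $Y$ satisfies the first condition, and satisfies the second modulo $p^n$. For $n=1$ we may take $Y=0$. Write $H_g=H_g'+p^nH_g''$ with $H_g'\in e\Mat_m(\bA)g(e)$, and let $z_g\in\cV$ be the class of $\ol{H_g''}\,\ol G_g^{-1}$. It is well defined because $\bA\cap p^n\tA=p^n\bA$. It vanishes exactly when the second condition holds for $g$ modulo $p^{n+1}$.

Adding $p^nV$ to $Y$, with $V\in\mathcal E$, changes $H_g$ by $p^n(G_g\,g(V)-VG_g)$ modulo $p^{n+1}$. By \eqref{eq:ad}, it changes $z_g$ by $g\cdot\ol V-\ol V$. By Lemma~\ref{lem:phi}, we can choose $V$ so that $z_\varphi$ becomes zero. Replacing $V$ by $V-eP(V)e$ does not change its class in $\cV$, and it ensures that the first condition persists.

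For $\gamma\in\Gamma$, the relation $H_\varphi\,\varphi(H_\gamma)=H_\gamma\,\gamma(H_\varphi)$ gives
\[
z_\varphi+\varphi\cdot z_\gamma=z_\gamma+\gamma\cdot z_\varphi .
\]
So $z_\gamma$ is now $\varphi$-invariant, and it vanishes by Lemma~\ref{lem:phi}. This completes the induction on $n$, and the $p$-adic limit satisfies \eqref{eq:formal}.

\smallskip\noindent\textbf{Step 3.} (A linear estimate.)
Shrink $r_0$ so that $e$ is defined over $\bA^{r_0}$ and $\gamma\mapsto G_\gamma$ is continuous, hence bounded, over $\tA^{r_0}$. Consider the uniformly bounded family of additive operators
\[
x\mapsto x-exe,\qquad x\mapsto eP(x)e,\qquad L_\gamma\colon x\mapsto Q\bigl(G_\gamma\gamma(x)-xG_\gamma\bigr)\quad(\gamma\in\Gamma)
\]
on $\Mat_m(\tA^{r_0})$. We check the hypothesis of Lemma~\ref{lem:lift}(2) for $y\in\Mat_m(\tR)$. The first operator controls $y-\ol ey\ol e$, and all the operators are uniformly bounded, so we may assume that $y=\ol ey\ol e$. Then
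\[
y=\ol e\,\ol P(y)\ol e+\ol e\,\ol Q(y)\ol e .
\]
The second operator controls the first term. The other term is bounded by a constant times the norm of $y$ in $\cV$, because $\ol Q$ is bounded and kills $R$. By Proposition~\ref{prop:charp} and \eqref{eq:ad}, that norm is at most a constant times $\sup_\gamma|\ol L_\gamma y|$. Thus the hypothesis holds.

The first two operators kill $Y$. So there are $C,r_1>0$ such that
\begin{equation}\label{eq:linear}
\|Y\|_{r,n}\le C\sup_{\gamma\in\Gamma}\|L_\gamma Y\|_{r,n}\qquad\text{for all }r\le r_1,\ n\ge0 .
\end{equation}

\smallskip\noindent\textbf{Step 4.} (The a priori estimate.)
Put $Z_\gamma=G_\gamma\gamma(Y)-YG_\gamma$. By the definition of $H_\gamma$, we have $Z_\gamma=U(H_\gamma-G_\gamma)$. Therefore $Z_\gamma=H_\gamma-G_\gamma+YU^{-1}Z_\gamma$. Since $Q(H_\gamma)=0$, this gives
\begin{equation}\label{eq:key}
L_\gamma Y=Q(Z_\gamma)=-Q(G_\gamma)+Q(YU^{-1}Z_\gamma).
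\end{equation}

Write $w=\|Y\|_{r,n}$, and suppose that $w\le1$. The matrix $Q(G_\gamma)$ is divisible by $p$, because $\ol G_\gamma$ has entries in $R$. By \eqref{eq:gain}, its seminorm is at most a constant times $p^{-1/r}$. The seminorm of $YU^{-1}=Y-Y^2+\cdots$ is at most $w$, and that of $Z_\gamma$ is at most a constant times $w$. Combining \eqref{eq:linear} and \eqref{eq:key}, we find a constant $c\ge1$, independent of $n$ and of $r\le r_1$, such that
\begin{equation}\label{eq:quadratic}
w\le1\quad\Longrightarrow\quad w\le c\max\{p^{-1/r},w^2\}.
\end{equation}

Shrink $r_1$ so that $p^{-1/r_1}<1/(2c^2)$. Then \eqref{eq:quadratic} excludes the value $w=1/(2c)$ for all $r\le r_1$ and all $n$. For fixed $n$, the function $r\mapsto\|Y\|_{r,n}$ is continuous. It tends to $0$ as $r\to0$, since $p$ divides $Y$. By the intermediate value theorem, $\|Y\|_{r_1,n}<1/(2c)$.

This holds for every $n$, so $\|Y\|_{r_1}\le1/2$. Hence $U$ and $U^{-1}$ have entries in $\tA^r$ for all $r<r_1$. Consequently every $H_g$ has entries in $\bA\cap\tA^\dagger=\bA^\dagger$, and $\gamma\mapsto H_\gamma$ is continuous over $\bA^r$.

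The inverse $H_\varphi^{-1}=\varphi(U^{-1})G_\varphi^{-1}U$ is defined over $\tA^\dagger$. It is also defined over the $p$-adically complete ring $\bA$, because $\ol H_\varphi=\ol G_\varphi$ is invertible over $R$. Thus the $H_g$ make $e(\bA^\dagger)^m$ a $(\varphi,\Gamma)$-module, and $U$ identifies its base change with $\tM$.
\end{proof}

\subsection{From local systems to \'etale $(\varphi,\Gamma)$-modules}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Base change is a $\otimes$-functor, so (S2) and Theorem~\ref{thm:descent} give the $\otimes$-equivalence $D^{\mathrm{int},\dagger}$. Define $D^\dagger$ and $\Drig$ by extending scalars. These functors are essentially surjective by the definition of \'etale modules. For a $(\varphi,\Gamma)$-module $M$ over $\bA^\dagger$, (S2) and Lemma~\ref{lem:ff} give
\[
M^{\varphi=1}[1/p]=(M\otimes\bB^\dagger)^{\varphi=1}\subset(M\otimes\bC^\dagger)^{\varphi=1}\subset(M\otimes\tC^\dagger)^{\varphi=1}=M^{\varphi=1}[1/p].
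\]
Taking $M=M_1^\vee\otimes M_2$ and passing to $\Gamma$-invariants shows that both functors are fully faithful.
\end{proof}

\section{Relative $p$-adic differential equations}\label{sec:pde}

In this section we prove Theorem~\ref{thm:2}. We first show that, for a de Rham local system, $\nabla_0$ is diagonalizable with integer eigenvalues modulo every power of $t$. The construction of $\NdR$ is then linear algebra over the ring $\bC^r$.

Fix a local system $\LL$. Take $r\le r_0$ small enough that $D^{\mathrm{int},\dagger}(\LL)$ has a model $e(\bA^r)^m$ for which the comparison in (S2) holds. For closed intervals $I\subset(0,r]$, let $\cD^r$, $\cD^I$ and $\widetilde\cD^I$ be its base changes to $\bC^r$, $\bC^I$ and $\tC^I$. Then $\cD^r=\varprojlim_s\cD^{[s,r]}$ and $\varphi^*\cD^r\cong\cD^{r/p}$. These modules have no $t$-torsion, by (S3).

We use two basic facts about affinoid algebras \cite[\S3.7]{BGR}. Every submodule of a finite module is closed, and every linear map from a finite module to a Banach module is continuous.

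\subsection{The action of the Lie algebra}\label{ss:lie}

The next lemma is the familiar fact that continuous actions on affinoid algebras are locally analytic (cf.\ \cite{Pan}).

\begin{lemma}\label{lem:lie}
The following limits exist as bounded operators on $\cD^I$:
\[
\nabla_0=\lim_{\sigma\in\Gamma_K,\ \sigma\to1}\frac{\sigma-1}{\log\chi(\sigma)},\qquad \nabla_i=\lim_{a\in\Z_p,\ a\to0}\frac{\tau_i^a-1}{a}\quad(1\le i\le d).
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_l$ be affinoid generators of $\bC^I$ over $K_0'$. If $\gamma$ lies in the open subgroup fixing $K_0'$, telescoping on monomials bounds the operator norm of $\gamma-1$ on $\bC^I$ by a constant times $\max_j\|\gamma x_j-x_j\|$. This tends to $0$ as $\gamma\to1$. The same is true on $\cD^I$, because
\[
\gamma\cdot v-v=(G_\gamma-\gamma(e))\gamma(v)+(\gamma(v)-v).
\]
For $\gamma$ near $1$, the series $\log\gamma$ therefore converges, and $\gamma^a=\exp(a\log\gamma)$ for all $a\in\Z_p$. So the limits exist. They equal $\log\sigma/\log\chi(\sigma)$ and $a^{-1}\log\tau_i^a$ for $\sigma\ne1$ near $1$ and $a\ne0$ near $0$.
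\end{proof}

These operators satisfy the Leibniz rule. They commute with continuous equivariant maps, in particular with restriction and with $\varphi$. Thus they act on $\bC^r$ and $\cD^r$. Since $\nabla_0t=t$ and $\nabla_it=0$ for $i\ge1$, they extend to $\cD^r[1/t]$. Differentiating the relations of $\Gamma$ gives, for $i,j\ge1$,
\begin{equation}\label{eq:lie}
[\nabla_0,\nabla_i]=\nabla_i,\qquad[\nabla_i,\nabla_j]=0,\qquad\tau_i^{-a}\nabla_0\tau_i^{a}=\nabla_0+a\nabla_i .
\end{equation}

\subsection{The de Rham condition}

\begin{lemma}\label{lem:tate}
Let $x\in\hA$. If $(\sigma x-x)/\log\chi(\sigma)$ has a limit $y$ as $\sigma\to1$ in $\Gamma_K$, then $y=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tower} and (S5), Tate's traces extend to uniformly bounded $\Gamma_K$-equivariant operators $\mathrm{tr}_n$ on $\hA$. They converge pointwise to the identity, since they do so on a dense subspace. An open subgroup of $\Gamma_K$ fixes $\mathrm{tr}_n(x)$, so $\mathrm{tr}_n(y)=0$ for all $n$.
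\end{proof}

\begin{proposition}\label{prop:dR}
We have $\nabla_0(\bC^r)\subset t\bC^r$. If $\LL$ is de Rham, there is an integer $\ell\ge0$ such that
\[
\prod_{a=-\ell}^{\ell+k-1}(\nabla_0-a)\,\cD^r\subset t^k\cD^r\qquad\text{for all }k\ge1 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} The group $\Gamma_K$ fixes the $u_i$. Setting $u_1=\dots=u_d=0$ in (S4) therefore gives a $\Gamma_K$-equivariant isomorphism $\cW[1/t]\cong D_{\mathrm{dR}}\otimes_{A_X}\BdR$. Writing $D_{\mathrm{dR}}$ as a direct summand of $A_X^q$, we obtain a split injective $\BdR$-linear map
\[
\jmath\colon\cW[1/t]\to\BdR^q .
\]
It is equivariant for the entrywise action of $\Gamma_K$ on the target.

By (S2), for $p^{-n}\in I$ there is a $\Gamma$-equivariant isomorphism $\widetilde\cD^I\otimes_{\iota_n}\BdR^+\cong\cW$. We denote the resulting map $\widetilde\cD^I\to\cW$ by $\iota_n$. In particular, $\cW$ is finite projective. Bounding the denominators of $\jmath$ and of a left inverse, we find an integer $\ell\ge0$ such that
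\begin{equation}\label{eq:ell}
\jmath(\cW)\subset(t^{-\ell}\BdR^+)^q,\qquad \jmath^{-1}\bigl((t^{\ell}\BdR^+)^q\bigr)\subset\cW .
\end{equation}
This integer does not depend on $I$ or $n$. For $\LL=\Z_p$ we may take $\ell=0$, so the first assertion is a special case of the second.

\smallskip\noindent\textbf{Step 2.} Fix $I$, and fix $n$ with $p^{-n}\in I$. For $a\in\Z$, put
\[
F^a=\{x\in\cD^I:\jmath\iota_n(x)\in(t^a\BdR^+)^q\},\qquad \psi_a\colon F^a\to\hA^q,\quad x\mapsto\theta\bigl(t^{-a}\jmath\iota_n(x)\bigr).
\]
The submodule $F^a$ is closed and $\Gamma_K$-stable, hence stable under $\nabla_0$. The map $\psi_a$ has kernel $F^{a+1}$. It is $\bC^I$-linear via $\theta\iota_n$, and hence continuous. Since $\sigma t=\chi(\sigma)t$, for $x\in F^a$ we have
\[
\frac{\sigma\psi_a(x)-\psi_a(x)}{\log\chi(\sigma)}=\psi_a\Bigl(\frac{\chi(\sigma)^{-a}\sigma\cdot x-x}{\log\chi(\sigma)}\Bigr)\longrightarrow\psi_a\bigl((\nabla_0-a)x\bigr)\qquad(\sigma\to1).
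\]
The limit is zero by Lemma~\ref{lem:tate}. Thus $(\nabla_0-a)F^a\subset F^{a+1}$.

\smallskip\noindent\textbf{Step 3.} Let $x\in\cD^r$, and put $y=\prod_{a=-\ell}^{\ell+k-1}(\nabla_0-a)x$. By \eqref{eq:ell} we have $F^{-\ell}=\cD^I$, so $y\in F^{\ell+k}$, and therefore $\iota_n(y)\in t^k\cW$. This holds for all $n$ with $p^{-n}\in I$. By (S3), it follows that $y=t^kz$ for some $z\in\widetilde\cD^I=e(\tC^I)^m$.

Now $t^kQ(z)=Q(y)=0$, so $Q(z)=0$ and $z\in\cD^I$. The element $z$ is unique, so these elements are compatible as $I$ varies. Hence $y\in t^k\cD^r$.
\end{proof}

\subsection{Construction of $\NdR(\LL)$}\label{ss:lattice}

Assume from now on that $\LL$ is de Rham. By a \emph{lattice} we mean a finite projective $\bC^r$-submodule $N\subset\cD^r[1/t]$ with $N[1/t]=\cD^r[1/t]$. We call it \emph{nonsingular} if $\nabla_0N\subset tN$. The following uniqueness principle is that of \cite[Th\'eor\`eme 5.10]{Ber} and \cite[\S3]{Du}.

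\begin{lemma}\label{lem:unique}
Let $N$ and $N'$ be nonsingular lattices, possibly for different local systems. Every $\bC^r$-linear map $f\colon N\to N'[1/t]$ that commutes with $\nabla_0$ takes values in $N'$. In particular, $\cD^r[1/t]$ contains at most one nonsingular lattice. The same statements hold over $\bC^\dagger$.
\end{lemma}

\begin{proof}
Since $N$ is finitely generated, $f(N)\subset t^{-k}N'$ for some $k$. Suppose that $k\ge1$. For $x\in N$ we have
\[
-kf(x)\equiv\nabla_0f(x)=f(\nabla_0x)\equiv0\pmod{t^{1-k}N'}.
\]
So $k$ can be lowered by $1$.
\end{proof}

\begin{proposition}\label{prop:lattice}
There is a lattice $N^r$ with $\nabla_iN^r\subset tN^r$ for all $0\le i\le d$.
\end{proposition}

\begin{proof}
Let $N$ be a lattice stable under all the $\nabla_i$, for instance $\cD^r$. For large $k$, the module $N/tN$ is a subquotient of $t^{-k}\cD^r/t^k\cD^r$. By Proposition~\ref{prop:dR}, the operator $\nabla_0$ on $N/tN$ is $\bC^r$-linear and is killed by a polynomial with simple integer roots. So there is a decomposition
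\[
N/tN=\bigoplus_{j=a}^bN_j,\qquad\nabla_0=j\text{ on }N_j .
\]
For $i\ge1$, the relation \eqref{eq:lie} shows that $\nabla_i$ maps $N_j$ into $N_{j+1}$, where $N_{b+1}=0$.

Suppose that $a<b$. Let $N'$ and $N''$ be the preimages in $N$ of $\bigoplus_{j>a}N_j$ and of $N_a$. The exact sequence
\[
0\to tN\to N'\oplus N''\to N\to0
\]
splits, so $N'$ is finite projective. Thus $N'$ is again a lattice stable under all the $\nabla_i$. The module $N'/tN'$ is an extension of $\bigoplus_{j>a}N_j$ by $tN/tN'$, and $\nabla_0$ acts on the latter by $a+1$. Hence the eigenvalues for $N'$ lie in $[a+1,b]$.

After finitely many such steps we may assume that $a=b$. Then $N^r=t^{-b}N$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(1), (2)}]
For $\gamma\in\Gamma_K$ or $\gamma=\tau_i^a$, the lattice $\gamma N^r$ is nonsingular, by \eqref{eq:lie} and Proposition~\ref{prop:lattice}. By Lemma~\ref{lem:unique}, $N^r$ is therefore $\Gamma$-stable. For large $k$, each $N^r\otimes\bC^I$ maps to $t^{-k}\cD^I$. This map is injective, since its source has no $t$-torsion and it becomes an isomorphism after inverting $t$. It is thus a closed embedding, which shows that $\Gamma$ acts continuously on $N^r$.

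Since $\nabla_0(\bC^r)\subset t\bC^r$ for all small $r$, the Leibniz rule shows that nonsingular lattices remain nonsingular under shrinking $r$ and under tensor products. They also remain so under $\varphi^*$, because $\varphi$ commutes with $\nabla_0$ and $\varphi(t)=pt$. By Lemma~\ref{lem:unique}, the formation of $N^r$ is compatible with shrinking $r$ and with tensor products, and $\varphi^*N^r=N^{r/p}$. The same lemma shows that it is functorial. Hence
\[
\NdR(\LL)=N^r\otimes_{\bC^r}\bC^\dagger
\]
defines a $\otimes$-functor satisfying (1), with $\NdR(\Z_p)=\bC^\dagger$.

The operators $\partial_i=t^{-1}\nabla_i$ preserve $\NdR(\LL)$ by Proposition~\ref{prop:lattice}. Those with $i\ge1$ commute with each other, and \eqref{eq:lie} gives
\[
[\partial_0,\partial_i]=t^{-2}\bigl([\nabla_0,\nabla_i]-\nabla_i\bigr)=0 .
\]
The uniqueness assertion is Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Normalized differential operators}

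It remains to treat the normalizing factors. This is the only place where (D5) is used.

\begin{lemma}\label{lem:T}
If \textup{(D5)} holds, then $[T_i^\flat]$ is a unit of $\bA^\dagger$.
\end{lemma}

\begin{proof}
Let $x=[T_i^\flat]^{\pm1}$, fix a small $r$, and let $p^{-n}\le r$. Since $\theta\varphi^{-n}(x)=T_i^{\pm1/p^n}$ lies in $A_{X,n}$, there is an $x'\in\bA^r$ with $\theta\varphi^{-n}(x-x')=0$. By (S3), the element $x-x'$ is divisible by $t$ in $\tC^I$ for $I=[p^{-n},p^{-n}]$. So is $Q(x)=Q(x-x')$. Therefore $\theta\varphi^{-n}(Qx)=0$ for all large $n$.

Suppose that $Qx\ne0$, and write $Qx=p^kz$ with $z\in\tA^r$ and $\ol z\ne0$. By \eqref{eq:gain}, for large $n$ we have
\[
\bigl|\theta\varphi^{-n}(z-[\ol z])\bigr|^{p^n}\le\|z-[\ol z]\|_{p^{-n}}<|\ol z|=\bigl|\theta\varphi^{-n}([\ol z])\bigr|^{p^n}.
\]
Thus $\theta\varphi^{-n}(z)\ne0$, a contradiction. Hence $x=Px\in\bA^r$.
\end{proof}

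\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(3)}]
The factor $f_0$ is a unit of $\bB_K^\dagger\subset\bC^\dagger$, and the other $f_i$ are units by Lemma~\ref{lem:T}. So $d_i=f_i^{-1}\partial_i$ is a derivation of $\bC^\dagger$, and $D_i=f_i^{-1}\partial_i$ is an operator on $\NdR(\LL)$ satisfying the Leibniz rule over $d_i$.

The $\tau_j$ fix $f_0$. For $i\ge1$, the element $f_i$ is fixed by $\Gamma_K$ and by the $\tau_j$ with $j\ne i$. Hence $\partial_jf_i=0$ whenever $j\ne i$. Since the $\partial_i$ commute, so do the $D_i$.
\end{proof}

\end{document}
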